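\documentclass[oneside,english,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Admissible Dilation Groups characterized through Induced Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laugesen, Weaver, Weiss and Wilson proved that a closed group $H\leq\GL(d,\R)$ with $|\det|\neq\Delta_H$ has a continuous wavelet inversion formula if almost every frequency has a compact $\varepsilon$-stabilizer. They left open whether this condition is necessary. We show that it is not, and that it becomes necessary and sufficient when compactness is required only for the part of the $\varepsilon$-stabilizer on which $|\det|\geq\Delta_H$.

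One of our counterexamples is generated by four integer $3\times3$ matrices. On the other hand, the original condition is necessary for all compactly generated groups in dimension two, and in every dimension for all groups whose component group has no free subgroup of rank two. For the latter class, which contains all connected and all solvable groups, we reduce admissibility to a condition on a Lie algebra.
\end{abstract}
\maketitle

\section{Introduction}

Every closed subgroup $H\leq\GL(d,\R)$, called a \textbf{dilation group} in this context, defines a continuous wavelet transform. The group $G=\R^d\rtimes H$ acts unitarily on $L^2(\R^d)$ by
\[
(\pi(x,h)f)(y)=|\det h|^{-1/2}f\big(h^{-1}(y-x)\big),
\]
and the transform with wavelet $\psi\in L^2(\R^d)$ is $W_\psi f(x,h)=\langle f,\pi(x,h)\psi\rangle$. The wavelet is \textbf{admissible} if $W_\psi$ is an isometry into $L^2(G)$, so that $f$ can be recovered by applying the adjoint. By Plancherel's theorem this amounts to the \textbf{Calder\'on condition}
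\begin{equation}\label{eq:cald}
\int_H|\widehat\psi(h^T\xi)|^2\dd h=1\qquad\text{for almost all }\xi\in\R^d .
\end{equation}
The group $H$ is called admissible if such a $\psi$ exists.

It is a basic problem to decide which groups are admissible. For groups with open dual orbits this was done in \cite{BT,Fu96}. The general case was taken up by Laugesen, Weaver, Weiss and Wilson \cite{LWWW}. Let $\delta(h)=\Delta_H(h)/|\det h|$ be the modular function of $G$. The stabilizer and the \textbf{$\varepsilon$-stabilizers} of $\xi\in\R^d$ are
\[
H_\xi=\{h\in H: h^T\xi=\xi\},\qquad H_{\xi,\varepsilon}=\{h\in H:|h^T\xi-\xi|\leq\varepsilon\}.
\]
It is shown in \cite{LWWW} that an admissible group has $\delta\not\equiv1$ and compact stabilizers almost everywhere. Conversely, $H$ is admissible if $\delta\not\equiv1$ and
\begin{equation}\label{eq:E}
\text{for almost every $\xi$ there is some $\varepsilon>0$ such that $H_{\xi,\varepsilon}$ is compact.}\tag{E}
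\end{equation}
Compact stabilizers alone do not suffice, the standard example being $2^{\Z}\cdot\SL(2,\Z)$. What remained was the question whether every admissible group satisfies \eqref{eq:E}.

Larson, Schulz, Speegle and Taylor \cite{LSST} settled the admissibility problem for cyclic and one-parameter groups. Bruna, Cuf\'i, F\"uhr and Mir\'o \cite{BCFM} gave a criterion for exponential solvable groups and made it explicit for abelian groups with real spectra. The most general result is due to F\"uhr \cite{Fu10}: $H$ is admissible if and only if $\delta\not\equiv1$ and there is an invariant conull Borel set with compact stabilizers whose orbit space is a standard Borel space. This criterion is sharp, but it cannot be tested one orbit at a time, and it does not decide whether \eqref{eq:E} is necessary. To the best of our knowledge, that question has stayed open.

We answer it below. One form of our admissibility criterion is stated in terms that F\"uhr and Voigtlaender \cite{FV} used for a different purpose. In order to identify wavelet coorbit spaces with decomposition spaces, they replace $H$ by a well-spread family $(h_i)_{i\in I}$, the \textbf{induced covering} $(h_i^{-T}Q)_{i\in I}$ of frequency space, and a weight on $I$. Different groups can then be compared through these data. They work with a single open orbit and compact stabilizers, so that admissibility is a standing assumption. We drop this assumption and find that the same data, with the weight $1/\delta(h_i)$, decide admissibility for every closed group.

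In its pointwise form, the criterion (Theorems \ref{thm:weak} and \ref{thm:adm}) says that $H$ is admissible if and only if $\delta\not\equiv1$ and
\begin{equation}\label{eq:half}
\text{for almost every $\xi$ there is some $\varepsilon>0$ such that }
\{h\in H_{\xi,\varepsilon}:|\det h|\geq\Delta_H(h)\}\text{ is compact.}
\end{equation}
Thus only one half of the $\varepsilon$-stabilizer matters. The other half can indeed be noncompact, so that \emph{condition \eqref{eq:E} is not necessary}. In every dimension $d\geq2$ there is a discrete admissible group without a single compact $\varepsilon$-stabilizer (Theorem \ref{thm:plane}). For $d\geq3$ there are finitely generated admissible groups violating \eqref{eq:E}, for instance the group generated by $2I$ and
\begin{equation}\label{eq:KV}
\sigma_1=\begin{pmatrix}-1&0&0\\2&1&0\\1&0&1\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}1&1&0\\0&-1&0\\0&1&1\end{pmatrix},\qquad
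\sigma_3=\begin{pmatrix}1&0&1\\0&1&1\\0&0&-1\end{pmatrix}
\end{equation}
(Theorem \ref{thm:KV}).

These examples cannot be simplified much. If $H/H_0$ has no free subgroup of rank two, where $H_0$ is the identity component, then admissibility does imply \eqref{eq:E}, and it can be read off from the Lie algebra of a connected group attached to $H$ (Theorem \ref{thm:tame}). This covers all connected groups and all solvable groups, with no restriction on spectra. Admissibility also implies \eqref{eq:E} for compactly generated groups in dimension two (Theorem \ref{thm:two}). Hence three is the least dimension of a finitely generated counterexample.

Several of our arguments have ancestors in ergodic theory and geometry. The summability condition in Theorem \ref{thm:weak} is a form of Hopf's criterion for dissipativity. Closely related criteria are given by Sullivan \cite{Su} and Kaimanovich \cite{Ka} for countable groups, and in \cite{AP} for locally compact groups. The planar example is built from a Fuchsian group of the first kind with dissipative boundary action, a phenomenon known from \cite{Po,Pa,Su}. The reflection group \eqref{eq:KV} is one of those discovered by Kac and Vinberg \cite{KV}. We were led to it by Benoist's work \cite{Ben} on the associated geodesic flow, which is Anosov but preserves no volume, together with the dissipativity theorem of Gurevich and Oseledets \cite{GO} for Anosov diffeomorphisms. Our proof uses only Benz\'ecri's rescaling argument \cite{Bz} and needs no hyperbolic dynamics.

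\section{Notation and Preliminaries}

Throughout, $H\leq\GL(d,\R)$ is a closed subgroup with left Haar measure $\mu$, also written $\mathrm{d}h$. The modular function is normalized as in \cite{Fo}, so that
\begin{equation}\label{eq:mod}
\int_HF(hg)\dd h=\Delta_H(g)^{-1}\int_HF(h)\dd h,\qquad
\int_HF(h^{-1})\dd h=\int_HF(h)\Delta_H(h)^{-1}\dd h .
\end{equation}
For a closed subgroup $L\leq H$, the equality $\Delta_L=\Delta_H|_L$ holds if and only if $H/L$ carries an invariant Radon measure \cite[Section 2.6]{Fo}. In particular it holds if $L$ is normal. We fix an increasing sequence of symmetric compact sets $K_n\subset H$ such that every compact subset of $H$ lies in one of them. We write $h_n\to\infty$ if the sequence eventually leaves each compact set. Lebesgue measure is denoted by $|\cdot|$, and $[\xi]$ is the point of projective space given by $\xi\neq0$.

For Borel functions $\varphi,f:\R^d\to[0,\infty]$ we put
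\[
S\varphi(\xi)=\int_H\varphi(h^T\xi)\dd h,\qquad
S^*f(\xi)=\int_Hf(h^T\xi)\,\frac{\mathrm{d}h}{\delta(h)} .
\]
Left invariance of $\mu$ gives
\begin{equation}\label{eq:inv}
S\varphi(g^T\xi)=S\varphi(\xi),\qquad S^*f(g^T\xi)=\delta(g)\,S^*f(\xi)\qquad(g\in H).
\end{equation}
We call $\varphi$ a \textbf{Calder\'on function} if $S\varphi=1$ almost everywhere, and we call $H$ \textbf{weakly admissible} if it has a Calder\'on function. By \eqref{eq:cald}, $H$ is admissible precisely if it has an integrable one.

A point $\xi$ is \textbf{recurrent} for $H$ if $h_n^T\xi\to\xi$ for some sequence $h_n\to\infty$ in $H$. Equivalently, none of the sets $H_{\xi,\varepsilon}$ is compact. So \eqref{eq:E} says that the recurrent points form a null set. This set is invariant under $H^T$.

As in \cite[Section 5]{FV}, a family $(h_i)_{i\in I}$ in $H$ is \textbf{well-spread} if there are compact unit neighborhoods $U,V\subset H$ such that the sets $h_iU$ cover $H$ and the sets $h_iV$ are pairwise disjoint. A maximal family with the second property has the first with $U=VV^{-1}$. Thus well-spread families exist, and they are countable. We fix one, together with $U$ and $V$.

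The remaining sections are arranged as follows. Section \ref{sec:char} contains the characterization of admissibility, and Section \ref{sec:comp} uses it to pass between related groups. The counterexamples are constructed in Sections \ref{sec:plane} and \ref{sec:space}. Sections \ref{sec:tame} and \ref{sec:two} treat the groups for which \eqref{eq:E} is necessary. A reader who wants to see the mechanism behind the counterexamples should look at Lemma \ref{lem:scalars}: the orbit of a vector may escape to infinity while its direction keeps returning.

\section{Characterization of admissibility in terms of induced coverings}\label{sec:char}

We begin with the identity that explains why the weight $1/\delta$ appears.

\begin{lem}\label{lem:dual}
For all Borel functions $f,\varphi\geq0$ we have $\int f\cdot S\varphi\dd\xi=\int\varphi\cdot S^*f\dd\xi$. If $H$ is weakly admissible and $f$ is integrable, then $S^*f$ is finite almost everywhere.
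\end{lem}

\begin{proof}
By Tonelli's theorem and the substitution $\eta=h^T\xi$,
\[
\int f\cdot S\varphi\dd\xi=\int\varphi(\eta)\int_Hf(h^{-T}\eta)\,|\det h|^{-1}\dd h\dd\eta .
\]
The inner integral equals $S^*f(\eta)$ by \eqref{eq:mod}.

Now let $\varphi$ be a Calder\'on function, let $f$ be integrable, and put $X=\{S^*f=\infty\}$. Since $\int\varphi\cdot S^*f=\int f<\infty$, we have $\varphi=0$ almost everywhere on $X$. The set $X$ is invariant by \eqref{eq:inv}, so $S^*\chi_X$ vanishes outside $X$. Therefore $|X|=\int\chi_X\cdot S\varphi=\int\varphi\cdot S^*\chi_X=0$.
\end{proof}

In \cite{FV}, the induced covering has bounded overlap because the orbit map is proper. Without an open orbit we turn the relevant consequence of properness into a definition. The sets in question may have empty interior.

\begin{defn}
A compact set $Q\subset\R^d$ is \textbf{wandering} if $L_Q=\{h\in H:h^TQ\cap Q\neq\emptyset\}$ is relatively compact in $H$.
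\end{defn}

\begin{lem}\label{lem:cover}
Let $Q\neq\emptyset$ be wandering and let $P=U^{-T}Q$. Then $(h_i^{-T}P)_{i\in I}$ is a covering of $H^TQ$ in which each set meets a uniformly bounded number of the others. The function $S\chi_P$ vanishes outside $H^TQ$, and on $H^TQ$ it lies between two positive constants.
\end{lem}

\begin{proof}
The covering property follows from $H=\bigcup_ih_iU$. If $h^Tu^{-T}q=u_1^{-T}q_1$ with $u,u_1\in U$ and $q,q_1\in Q$, then $u^{-1}hu_1\in L_Q$. Hence $L_P$ lies in the compact set $L=U\overline{L_Q}\,U^{-1}$. If $h_i^{-T}P$ meets $h_j^{-T}P$, then $h_j\in h_iL$, and so $h_jV\subset h_iLV$. For fixed $i$ this allows at most $\mu(LV)/\mu(V)$ indices $j$.

Since $P\subset H^TQ$, the function $S\chi_P$ vanishes outside $H^TQ$. For $\xi\in Q$ we have
\[
U^{-1}\subset\{h\in H:h^T\xi\in P\}\subset L,
\]
whence $\mu(U^{-1})\leq S\chi_P(\xi)\leq\mu(L)$. By \eqref{eq:inv} these bounds hold on all of $H^TQ$.
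\end{proof}

We can now characterize weak admissibility. Condition (b) below says that the coverings induced by balls have finite weighted multiplicity.

\begin{thm}\label{thm:weak}
For a closed subgroup $H\leq\GL(d,\R)$ the following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is weakly admissible.
\item[(b)] For every ball $B\subset\R^d$ we have $\sum_{i\in I}\delta(h_i)^{-1}\chi_{h_i^{-T}B}(\xi)<\infty$ for almost all $\xi$.
\item[(c)] For almost all $\xi$, the set $\{h\in H:|h^T\xi|+\delta(h)\leq R\}$ is compact for every $R>0$.
\item[(d)] Condition \eqref{eq:half} holds.
\item[(e)] Up to a null set, $\R^d$ is a countable union of wandering sets.
\end{enumerate}
These conditions imply that $H_\xi$ is compact for almost all $\xi$.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Choose a ball $B'\supset V^TB$. If $\xi\in h_i^{-T}B$, then $h^T\xi\in B'$ for all $h\in h_iV$. The sets $h_iV$ are disjoint, so
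\[
\Big(\int_V\frac{\mathrm{d}v}{\delta(v)}\Big)\sum_{i\in I}\delta(h_i)^{-1}\chi_{h_i^{-T}B}(\xi)\leq S^*\chi_{B'}(\xi).
\]
The right-hand side is finite almost everywhere by Lemma \ref{lem:dual}.

(b)$\Rightarrow$(c). For almost all $\xi$, the sum in (b) is finite for every ball of integer radius around $0$. Fix such a $\xi$. If $h\in h_iU$ satisfies $|h^T\xi|+\delta(h)\leq R$, then $|h_i^T\xi|\leq CR$ and $\delta(h_i)\leq CR$, where $C$ depends only on $U$. Each such index contributes at least $1/(CR)$ to one fixed finite sum, so there are only finitely many of them. The set in (c) is therefore closed and relatively compact.

(c)$\Rightarrow$(d). The set in \eqref{eq:half} is closed, and it lies in the set in (c) with $R=|\xi|+\varepsilon+1$.

(d)$\Rightarrow$(e). For $z\in\mathbb{Q}^d$, rational $r>0$ and $n\in\mathbb{N}$, let $Q(z,r,n)$ consist of all $\xi$ such that $|\xi-z|\leq r$ and
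\[
|h^T\xi-z|\geq2r\qquad\text{for all }h\in H\setminus K_n\text{ with }\delta(h)\leq1 .
\]
This set is compact. Suppose that it contains both $\xi$ and $\eta=h^T\xi$. If $\delta(h)\leq1$, the condition on $\xi$ gives $h\in K_n$. Otherwise $\delta(h^{-1})\leq1$, and the condition on $\eta$ gives $h^{-1}\in K_n$. Thus $Q(z,r,n)$ is wandering.

If the set in \eqref{eq:half} is compact for $\xi$ and $\varepsilon$, it lies in some $K_n$. Then $\xi\in Q(z,r,n)$ whenever $3r\leq\varepsilon$ and $|\xi-z|\leq r$.

(e)$\Rightarrow$(a). Let $Q_1,Q_2,\dots$ be nonempty wandering sets with conull union, and let $P_k=U^{-T}Q_k$. The sets $H^TQ_k$ are $\sigma$-compact. Hence the sets $Y_k=H^TQ_k\setminus\bigcup_{j<k}H^TQ_j$ are disjoint invariant Borel sets with conull union. Define $\varphi_k=1/S\chi_{P_k}$ on $P_k\cap Y_k$ and $\varphi_k=0$ elsewhere. By Lemma \ref{lem:cover} and \eqref{eq:inv},
\begin{equation}\label{eq:pieces}
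\varphi_k\in L^1(\R^d)\qquad\text{and}\qquad S\varphi_k=\chi_{Y_k}.
\end{equation}
So $\sum_k\varphi_k$ is a Calder\'on function.

Finally, $H_\xi=M\cup M^{-1}$ with $M=\{h\in H_\xi:\delta(h)\leq1\}$, and $M$ is compact for almost all $\xi$ by (d).
\end{proof}

The step from weak admissibility to admissibility is known from \cite{LWWW,Fu10}. It takes only a few lines here, so we include it.

\begin{thm}\label{thm:adm}
A closed subgroup $H\leq\GL(d,\R)$ is admissible if and only if $\delta\not\equiv1$ and the equivalent conditions of Theorem \ref{thm:weak} hold.
\end{thm}

\begin{proof}
Suppose that $\varphi$ is an integrable Calder\'on function and that $\delta\equiv1$, so that $S^*=S$. Then $f=\varphi(2\,\cdot)$ is a Calder\'on function as well, and Lemma \ref{lem:dual} gives $2^{-d}\int\varphi=\int f=\int\varphi$. Hence $\varphi=0$ almost everywhere, which is impossible.

Conversely, let $\delta\not\equiv1$ and take $\varphi_k$ as in \eqref{eq:pieces}. For $g\in H$, the function $\varphi_k^g(\xi)=\Delta_H(g)\varphi_k(g^T\xi)$ satisfies $S\varphi_k^g=S\varphi_k$ by \eqref{eq:mod}, and $\int\varphi_k^g=\delta(g)\int\varphi_k$. Since $\delta$ is a nontrivial homomorphism, we can choose $g_k$ with $\int\varphi_k^{g_k}\leq2^{-k}$. Then $\sum_k\varphi_k^{g_k}$ is an integrable Calder\'on function.
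\end{proof}

\section{Comparison of different dilation groups}\label{sec:comp}

Condition (b) refers to the group only through a well-spread family and a weight. As in \cite[Section 9]{FV}, this lets us compare groups that share these data.

\begin{lem}\label{lem:sub}
Let $L\leq H$ be a closed subgroup with $\Delta_L=\Delta_H|_L$. If $H$ is weakly admissible, then so is $L$. The converse holds if $H/L$ is compact.
\end{lem}

\begin{proof}
The function $\delta$ of $L$ is the restriction of that of $H$, so condition (c) passes from $H$ to $L$. If $H/L$ is compact, then $H=LK$ for a compact set $K$. A well-spread family of $L$ is then also well-spread in $H$. For this family, condition (b) is the same statement for both groups.
\end{proof}

For recurrence we use a version of the inheritance theorem of topological dynamics \cite{GH}.

\begin{lem}\label{lem:inherit}
Let $L\leq H$ be a closed normal subgroup with $H/L$ compact. Then $L$ and $H$ have the same recurrent points.
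\end{lem}

\begin{proof}
A point that is recurrent for $L$ is recurrent for $H$. Let $\xi$ be recurrent for $H$, and let $\Sigma\subset H/L$ be the set of all limits of sequences $(h_nL)$ with $h_n\to\infty$ and $h_n^T\xi\to\xi$. This set is nonempty and closed. Given two such sequences $(h_n)$ and $(g_n)$, choose $m(n)\geq n$ with
\[
h_{m(n)}g_n\notin K_n\qquad\text{and}\qquad\big|g_n^T\big(h_{m(n)}^T\xi-\xi\big)\big|<1/n .
\]
The sequence $(h_{m(n)}g_n)$ shows that $\Sigma$ is closed under products.

A nonempty closed subsemigroup of a compact group contains the identity. Hence there are $h_n\to\infty$ and $u_n\to1$ in $H$ with $h_n^T\xi\to\xi$ and $l_n=h_nu_n^{-1}\in L$. Then $l_n\to\infty$ and $l_n^T\xi=u_n^{-T}h_n^T\xi\to\xi$.
\end{proof}

Both counterexamples arise by adjoining scalars to a volume preserving group. The next lemma shows that this preserves weak admissibility but can create recurrent points.

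\begin{lem}\label{lem:scalars}
Let $\Gamma\leq\GL(d,\R)$ be an infinite discrete group with $|\det\gamma|=1$ for all $\gamma\in\Gamma$, and let $H$ be the discrete group $2^{\Z}\cdot\Gamma$.
\begin{enumerate}
\item[(a)] The following are equivalent: $H$ is admissible; $\Gamma$ is weakly admissible; for almost all $\xi$ we have $|\gamma^T\xi|\to\infty$ as $\gamma\to\infty$ in $\Gamma$.
\item[(b)] If $[\gamma_n^T\xi]\to[\xi]$ for distinct elements $\gamma_n\in\Gamma$, then $\xi$ is recurrent for $H$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first property implies the second by Lemma \ref{lem:sub}. The second is equivalent to the third by Theorem \ref{thm:weak}(c), since $\delta\equiv1$ on $\Gamma$. Now let $\xi\neq0$ satisfy $|\gamma^T\xi|\to\infty$. For $h=t\gamma$ with $t\in2^{\Z}$ we have $\delta(h)=t^{-d}$. The inequality $t|\gamma^T\xi|+t^{-d}\leq R$ forces $t\geq R^{-1/d}$, and hence $|\gamma^T\xi|\leq R^{1+1/d}$. This leaves finitely many $\gamma$, and for each of them finitely many $t$. So the third property implies the first by Theorem \ref{thm:adm}.

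(b) There are $t_n\in\R^*$ with $t_n\gamma_n^T\xi\to\xi$. Thus $\xi$ is recurrent for the closed group $\R^*\cdot\Gamma$, in which $H$ is normal and cocompact. Now apply Lemma \ref{lem:inherit}.
\end{proof}

\begin{rem*}
In case (a) an admissible wavelet can be written down. Let $m$ be the order of the finite group $\Gamma\cap\mathrm{O}(d)$, and put
\[
\widehat\psi=m^{-1/2}\chi_W,\qquad W=\{\xi:1\leq|\xi|<2,\ |\xi|\leq|\gamma^T\xi|\text{ for all }\gamma\in\Gamma\}.
\]
For almost all $\xi$ the function $\gamma\mapsto|\gamma^T\xi|$ attains its minimum. If $\xi$ also avoids countably many quadrics, the minimizers form one coset of $\Gamma\cap\mathrm{O}(d)$. This gives \eqref{eq:cald}.
\end{rem*}

\section{Construction of an admissible group without compact $\varepsilon$-stabilizers}\label{sec:plane}

We equip the projective line $\PP^1$ with the angular metric, of total length $\pi$. A matrix $s$ with $|\det s|=1$ acts on $\PP^1$, and its derivative has modulus $|s'([\xi])|=|\xi|^2/|s\xi|^2$.

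Given an orthonormal basis $e,e^\perp$ and $M>1$, define an involution $s$ by $se=M^{-1}e^\perp$ and $se^\perp=Me$. Then $|s\xi|<|\xi|$ holds exactly if $[\xi]$ lies in the open arc
\[
J=\{[e+xe^\perp]:|x|<1/M\},
\]
and $s$ exchanges $J$ with the complement of $\overline J$. In particular $|s'|\leq1$ outside $J$. As $M\to\infty$, the arc shrinks to its center $[e]$, and $|s'|\to0$ uniformly on compact sets not containing $[e]$.

\begin{thm}\label{thm:plane}
For every $d\geq2$ there is a discrete admissible group $H\leq\GL(d,\R)$ such that $H_{\xi,\varepsilon}$ is noncompact for all $\xi\in\R^d$ and all $\varepsilon>0$.
\end{thm}

\begin{proof}
First let $d=2$. Fix a dense sequence in $\PP^1$. We choose involutions $s_n$ with arcs $J_n$ as above by induction. The center of $J_n$ is the first term of the dense sequence outside $\bigcup_{m<n}\overline{J_m}$. The parameter $M$ is taken so large that $\overline{J_n}$ misses this union and
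\[
|J_n|\leq8^{-n},\qquad|s_n'|\leq8^{-n}\ \text{ on }\bigcup_{m<n}J_m .
\]
The total length of the arcs is at most $1/7$, so the process never stops. Their union is dense, and $F=\PP^1\setminus\bigcup_n\overline{J_n}$ has positive measure. Let $\Lambda$ be the group generated by all $s_n$.

Call a word $(n_1,\dots,n_k)$ with $k\geq1$ reduced if neighboring entries differ. For a reduced word, $s_{n_1}\cdots s_{n_k}F\subset J_{n_1}$. Hence the sets $\lambda F$, $\lambda\in\Lambda$, are pairwise disjoint. It follows that $\Lambda$ is discrete, because $|\lambda F\cap F|\to|F|>0$ as $\lambda\to1$ in $\GL(2,\R)$.

We claim that $\Lambda F$ is conull. For a reduced word, let $J(n_1,\dots,n_k)=s_{n_1}\cdots s_{n_{k-1}}J_{n_k}$. In this expression $s_{n_j}$ is applied to a subset of $J_{n_{j+1}}$, so
\[
|J(n_1,\dots,n_k)|\leq8^{-n_k}\prod_{j<k,\ n_j>n_{j+1}}8^{-n_j}.
\]
Cut the word into maximal increasing runs. The right-hand side has one factor $8^{-n}$ for each run, where $n$ is the last entry of that run. There are $2^{n-1}$ increasing runs ending in $n$, and $\sum_n2^{n-1}8^{-n}=1/6$. The lengths of all the arcs $J(n_1,\dots,n_k)$ therefore add up to at most $\sum_{l\geq1}6^{-l}<\infty$. So almost every point lies in only finitely many of them.

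Now suppose that $x$ lies neither in $\Lambda F$ nor in the countable set $\Lambda(\bigcup_n\partial J_n)$. Then $x\in J_{n_1}$ for some $n_1$, next $s_{n_1}x\in J_{n_2}$ for some $n_2\neq n_1$, and so on. Thus $x\in J(n_1,\dots,n_k)$ for all $k$, which proves the claim. Consequently the indicator function of $\{\xi\neq0:[\xi]\in F\}$ is a Calder\'on function for $\Gamma=\Lambda^T$. By Lemma \ref{lem:scalars}(a), the group $H=2^{\Z}\cdot\Gamma$ is admissible.

Next we show that every $\Lambda$-orbit in $\PP^1$ is dense. An orbit meets every $\overline{J_n}$, since $x$ or $s_nx$ lies in this arc. Every neighborhood of a point of $F$ meets infinitely many of the arcs, and their lengths tend to $0$. So the closure of the orbit contains $F$, and with it the dense set $\Lambda F$. By Lemma \ref{lem:scalars}(b), every $\xi\neq0$ is recurrent for $H$. The origin is recurrent because $H$ is noncompact.

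For $d>2$, take the block diagonal product of $H$ with the admissible group $2^{\Z}I_{d-2}$. The tensor product of two admissible wavelets is admissible for this product, and every point is still recurrent.
\end{proof}

\begin{rem*}
By Lemma \ref{lem:sub} and Theorem \ref{thm:adm}, the closed group $\R^*\cdot\Gamma\leq\GL(2,\R)$ is admissible too. All of its nonzero dual orbits are dense null sets.
\end{rem*}

\section{Construction of a finitely generated example in dimension three}\label{sec:space}

The previous construction needs infinitely many generators. To get by with finitely many, we use convex geometry. Let $\K\subset\R^3$ be a nonempty open convex cone whose closure contains no line, and let $\Omega\subset\PP^2$ be its projective image. Let $\Gamma$ be a discrete group of matrices with determinant $\pm1$ preserving $\K$. Up to Theorem \ref{thm:KV} we assume:
\begin{enumerate}
\item $\Omega$ is covered by the $\Gamma$-translates of a compact subset of $\Omega$.
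\item $\Omega$ is strictly convex with $C^1$ boundary, and it is not an ellipse.
\item The elements of $\Gamma$ have no common real eigenvector.
\end{enumerate}
A frequency $\xi\neq0$ determines the projective line $\ell_\xi=\{[v]:\langle\xi,v\rangle=0\}$, and $\ell_{\gamma^{-T}\xi}=\gamma\ell_\xi$.

For $q\in\K$ let $O_\K(q)=\{v\in\R^3:q\pm v\in\K\}$. Then $gO_\K(q)=O_{g\K}(gq)$ for $g\in\GL(3,\R)$, and
\begin{equation}\label{eq:order}
B\big(0,\operatorname{dist}(q,\partial\K)\big)\subset O_\K(q)\subset B(0,C_\K|q|).
\end{equation}
For the second inclusion, choose a linear form $\theta$ with $|u|<\theta(u)$ on $\K$ and observe that $2|v|\leq|q+v|+|q-v|<2\theta(q)$.

Let $a,b\in\partial\Omega$ be distinct. We call linear coordinates $(x,y,z)$ \textbf{adapted to $(a,b)$} if $\{y=0\}$ and $\{z=0\}$ are the tangent lines at $a$ and $b$, respectively, $\{x=0\}$ is the line through $a$ and $b$, and $y,z>0$ on $\K$. In the chart $z=1$, the point $a$ is the origin and $b$ is the vertical point at infinity. Every vertical line passes through $b$ and is not tangent there, so it meets $\Omega$. Hence
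\[
\Omega=\{(x,y):y>f(x)\}
\]
for a strictly convex $C^1$ function $f:\R\to[0,\infty)$ with $f(0)=0$. For $t>0$ let $w(t)$ be the length of the interval $\{f<t\}$. Note that $w(t)\to0$ as $t\to0$. Put
\[
A_t=\operatorname{diag}\big(w(t)^{-1},t^{-1},1\big),\qquad f_t(x)=t^{-1}f(w(t)x).
\]
Then $A_t$ fixes $a$ and $b$, and $A_t\Omega=\{y>f_t(x)\}$. The following lemma is Benz\'ecri's compactness argument \cite{Bz}. It says that the magnifications $A_t$ are realized by elements of $\Gamma$, up to a bounded error.

\begin{lem}\label{lem:zoom}
There are $t_n\to0$, elements $\gamma_n\in\Gamma$ and a convergent sequence $g_n\to g$ in $\GL(3,\R)$ such that $A_{t_n}\gamma_n=g_n$ as projective maps. Moreover $b\in g\partial\Omega$ and $g\Omega=\{y>f_0(x)\}$ for a convex function $f_0:\R\to\R$. Finally, $f_{t_n}(x_n)\to f_0(x)$ whenever $x_n\to x$.
\end{lem}

\begin{proof}
The interval $\{f_t<1\}$ has length one and contains $0$. Let $m_t$ be its midpoint. Convexity gives $f_t(x)\geq|x|$ for $|x|\geq1$, so
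\[
\{|x-m_t|<\tfrac12,\ y>1\}\subset A_t\Omega\subset\{y>0,\ y>|x|-1\}.
\]
Let $p_t=(m_t,2,1)$. These vectors are bounded, and their distance to the boundary of $A_t\K$ is bounded below. All cones $A_t\K$ lie in the cone $\{y>0,\ z>0,\ y+z>|x|\}$, whose closure contains no line. By \eqref{eq:order}, the sets $O_{A_t\K}(p_t)$ lie between two fixed balls around $0$.

By assumption (1), we can write $A_t^{-1}p_t=c_t\gamma_to_t$ with $c_t>0$, $\gamma_t\in\Gamma$ and $o_t$ in a fixed compact subset of $\K$. The sets $O_\K(o_t)$ also lie between two fixed balls, and $g_t=c_tA_t\gamma_t$ maps $O_\K(o_t)$ onto $O_{A_t\K}(p_t)$. Hence $g_t$ and $g_t^{-1}$ are bounded, and $g_t$ converges in $\GL(3,\R)$ along some sequence $t_n\to0$.

Each domain $g_n\Omega=A_{t_n}\Omega$ has $b$ in its boundary and lies in the half-plane $y>0$ of the chart $z=1$. Since $g\Omega$ is open, it has the same two properties. It is also strictly convex with $C^1$ boundary, so as above it is the region over the graph of a finite convex function $f_0$.

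Let $x_n\to x$. If $y>f_0(x)$, then $(x_n,y)\in g_n\Omega$ for large $n$. Thus the points $(x_n,f_{t_n}(x_n))\in g_n\partial\Omega$ are bounded. Each of their limit points lies in $g\partial\Omega$ and so equals $(x,f_0(x))$.
\end{proof}

We call $a\in\partial\Omega$ \textbf{flat} if the distance from $a'\in\partial\Omega$ to the tangent line at $a$ is $o(|a'-a|^2)$ as $a'\to a$. This does not depend on the chart, and in adapted coordinates it means $f(x)=o(x^2)$. The next fact is also classical; see \cite{Bz,Ben}.

\begin{lem}\label{lem:flat}
Almost every point of $\partial\Omega$, with respect to arc length, is flat.
\end{lem}

\begin{proof}
A convex function of one variable has a second order Taylor expansion almost everywhere, and projective changes of chart preserve the existence of such an expansion for the curve. So for almost every $a$, the limit $c=\lim_{x\to0}f(x)/x^2\in[0,\infty)$ exists in adapted coordinates. If $c>0$, then $w(t)\sim2\sqrt{t/c}$, and $f_t(x)\to4x^2$. By Lemma \ref{lem:zoom}, $\Omega$ is then projectively equivalent to $\{y>4x^2\}$. This makes $\Omega$ an ellipse, contrary to (2).
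\end{proof}

We now verify the two hypotheses of Lemma \ref{lem:scalars}. Flatness makes the orbits of vectors escape.

\begin{lem}\label{lem:escape}
For almost all $\xi\in\R^3$ we have $|\gamma^T\xi|\to\infty$ as $\gamma\to\infty$ in $\Gamma$.
\end{lem}

\begin{proof}
The $\xi$ for which $\ell_\xi$ is tangent to $\Omega$ lie, up to sign, in the boundary of the dual cone of $\K$, which is a null set. The lines meeting a given set of length zero also form a null set, because each projection of that set is null. By Lemma \ref{lem:flat}, it thus suffices to treat $\xi$ for which $\ell_\xi$ either misses $\overline\Omega$ or meets $\partial\Omega$ in two flat points.

Suppose that $\gamma_n\to\infty$ while $\gamma_n^T\xi$ stays bounded. Fix $o\in\K$, and put $q_n=\gamma_no$ and $O_n=O_\K(q_n)=\gamma_nO_\K(o)$. The sets $O_n$ all have the same volume, and there is some $R>0$ with
\begin{equation}\label{eq:slab}
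|\langle\xi,v\rangle|\leq R\qquad\text{for all }v\in O_n\cup\{q_n\}\text{ and all }n .
\end{equation}
Since $|\det\gamma_n|=1$, we have $\|\gamma_n\|\to\infty$, and \eqref{eq:order} yields $|q_n|\to\infty$. Passing to a subsequence, let $[q_n]\to a\in\overline\Omega$. Then $a\in\ell_\xi$ by \eqref{eq:slab}. If $a$ were in $\Omega$, then $O_n$ would contain a ball of radius comparable to $|q_n|$, which the constant volume forbids. Hence $a$ is one of two flat points $a,b$ in $\ell_\xi\cap\partial\Omega$.

Choose coordinates adapted to $(a,b)$ whose first coordinate is $\langle\xi,\cdot\rangle$, and write $q_n=z_n(x_n,y_n,1)$. Then $z_n\to\infty$ and $|x_n|\leq R/z_n$. As $y,z>0$ on $\K$, we have
\[
O_n\subset[-R,R]\times[-z_ny_n,z_ny_n]\times[-z_n,z_n].
\]
Comparing volumes, we see that $z_n^2y_n$ is bounded away from zero.

On the other hand, $(2R,0,0)\notin O_n$ by \eqref{eq:slab}. So one of the two points $(x_n\pm2R/z_n,\,y_n)$ lies outside $\Omega$, and therefore
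\[
y_n\leq\max_{|x|\leq3R/z_n}f(x)=o(z_n^{-2}),
\]
because $a$ is flat. This is a contradiction.
\end{proof}

The orbits of lines behave in the opposite way. Let $X$ be the space of ordered pairs of distinct points of $\partial\Omega$, equipped with the product of arc length with itself.

\begin{lem}\label{lem:dense}
Almost every point of $X$ has a dense $\Gamma$-orbit.
\end{lem}

\begin{proof}
We first show that every orbit in $\partial\Omega$ is dense. Given $a\in\partial\Omega$, choose any $b\neq a$ and apply Lemma \ref{lem:zoom}. By (3), each orbit contains a point $c\neq g^{-1}b$. Then $gc$ lies in the chart $z=1$, and so $\gamma_nc=A_{t_n}^{-1}g_nc\to a$.

Now let $Y\subset X$ be a closed invariant set of positive measure. We show that $Y=X$. By Fubini's theorem, some slice $\{a':(a',b)\in Y\}$ has positive length. Let $a\neq b$ be a density point of this slice. In coordinates adapted to $(a,b)$, the set
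\[
E=\{x\in\R:((x,f(x)),b)\in Y\}
\]
has density one at $0$. Apply Lemma \ref{lem:zoom} to $(a,b)$. By density, for each $x\in\R$ there are $x_n\to x$ with $w(t_n)x_n\in E$. We apply $\gamma_n^{-1}=g_n^{-1}A_{t_n}$ to the corresponding points of $Y$ and obtain
\[
\big(g_n^{-1}(x_n,f_{t_n}(x_n)),\ g_n^{-1}b\big)\in Y .
\]
In the limit, $\big(g^{-1}(x,f_0(x)),\,b'\big)\in Y$, where $b'=g^{-1}b$. Since $x$ was arbitrary,
\[
(\partial\Omega\setminus\{b'\})\times\{b'\}\subset Y .
\]
The set of all $b'\in\partial\Omega$ with this property is closed and invariant. By the first paragraph it is all of $\partial\Omega$, so $Y=X$.

In particular, $X\setminus\Gamma W$ is a null set for every nonempty open $W\subset X$. Letting $W$ run through a countable base completes the proof.
\end{proof}

It remains to check the assumptions for the group \eqref{eq:KV}.

\begin{thm}\label{thm:KV}
The group $H\leq\GL(3,\R)$ generated by $2I,\sigma_1,\sigma_2,\sigma_3$ is discrete and admissible. For almost every $\xi$ that has both a positive and a negative coordinate, all sets $H_{\xi,\varepsilon}$ are noncompact. In every dimension $d\geq3$ there is a finitely generated discrete admissible group violating \eqref{eq:E}.
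\end{thm}

\begin{proof}
We have $\sigma_j=I-v_je_j^T$, where $v_1,v_2,v_3$ are the columns of
\[
(c_{ij})=\begin{pmatrix}2&-1&-1\\-2&2&-1\\-1&-1&2\end{pmatrix}.
\]
So the $\sigma_j$ are reflections in the walls of the positive octant. For $i\neq j$ we have $c_{ij}<0$ and $c_{ij}c_{ji}=4\cos^2(\pi/m_{ij})$, with $m_{12}=4$ and $m_{13}=m_{23}=3$. Moreover $\frac14+\frac13+\frac13<1$. Under these conditions the following holds by \cite{KV}; see also \cite{Vi}. The group $\Gamma=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ is discrete and isomorphic to the hyperbolic triangle reflection group of type $(3,3,4)$. The $\Gamma$-translates of $[0,\infty)^3\setminus\{0\}$ fill an open convex cone $\K$ whose closure contains no line. This gives (1).

If a Gromov hyperbolic discrete group acts cocompactly on a properly convex domain, then the domain is strictly convex with $C^1$ boundary \cite[Th\'eor\`eme 1.1]{Ben}. This applies to $\Omega$. If $\Omega$ were an ellipse, the involutions $\sigma_j$ would preserve a Lorentzian form $\beta$. Then $c_{ij}=2\beta(v_i,v_j)/\beta(v_i,v_i)$, and hence $c_{12}c_{23}c_{31}=c_{21}c_{32}c_{13}$. But these products are $-1$ and $-2$. This gives (2).

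An eigenvector of $\sigma_j$ with nonzero $j$-th coordinate is a multiple of $v_j$. No $v_j$ has a zero coordinate, so a common eigenvector would be a multiple of all three. This is impossible, which gives (3).

By Lemmas \ref{lem:escape} and \ref{lem:scalars}(a), $H=2^{\Z}\cdot\Gamma$ is admissible. The map that sends $(a,b)\in X$ to the line through $a$ and $b$ is a $C^1$ map between surfaces, so it maps null sets to null sets. By Lemma \ref{lem:dense}, almost every line $\ell_\xi$ meeting $\Omega$ therefore joins a pair with dense orbit. For such $\xi$ there are distinct $\gamma_n\in\Gamma$ with $\gamma_n\ell_\xi\to\ell_\xi$, that is, $[\gamma_n^{-T}\xi]\to[\xi]$. So $\xi$ is recurrent by Lemma \ref{lem:scalars}(b). If $\xi$ has coordinates of both signs, then $\langle\xi,\cdot\rangle$ vanishes somewhere in the open positive octant, and $\ell_\xi$ does meet $\Omega$.

For $d>3$ we again take the product with $2^{\Z}I_{d-3}$.
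\end{proof}

\section{Necessity of compact $\varepsilon$-stabilizers for connected and for solvable groups}\label{sec:tame}

The discrete groups of the last two sections contain free subgroups of rank two. We now show that the component group of any counterexample must do so. The plan is to replace $H$ by a group with locally closed orbits, which Lemma \ref{lem:sub} allows us to do without changing weak admissibility. The construction is a variant of the syndetic hull of Fried and Goldman \cite{FG}.

Besides basic facts on algebraic groups \cite{Bo}, we use the following results.
\begin{enumerate}
\item[(A1)] The derived algebra of a real matrix Lie algebra is the Lie algebra of an algebraic group \cite[\S7]{Bo}.
\item[(A2)] A linear group in characteristic zero is virtually solvable or contains a free group of rank two \cite{Ti}.
\item[(A3)] A closed Zariski dense subgroup of a real unipotent algebraic group is cocompact \cite[Theorem 2.1]{Ra}.
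\item[(A4)] For an algebraic linear action of a real algebraic group, the orbits are locally closed and the stabilizers have finitely many components \cite[Section 3.1]{Zi}.
\end{enumerate}
We also recall that a locally closed orbit of a Lie group is homeomorphic to the corresponding coset space.

\begin{lem}\label{lem:hull}
Suppose that $H/H_0$ contains no free group of rank two. Then there are an open normal subgroup $H_1\leq H$ of finite index and a closed connected group $\widetilde H\leq\GL(d,\R)$ containing $H_1$ such that $\widetilde H/H_1$ is compact, $\Delta_{H_1}=\Delta_{\widetilde H}|_{H_1}$, and all orbits $\widetilde H^T\xi$ are locally closed. Each stabilizer $\widetilde H_\xi$ has finitely many components.
\end{lem}

\begin{proof}
Let $\mathbf Z$ be the algebraic identity component of the Zariski closure of $H$, and let $\mathbf D=[\mathbf Z,\mathbf Z]$. Let $\mathfrak h$ be the Lie algebra of $H$, and let $\mathbf N$ be the connected algebraic group with real Lie algebra $[\mathfrak h,\mathfrak h]$, given by (A1). Write $Z,D,N$ for the topological identity components of the groups of real points. Then $H_1=H\cap Z$ is open, normal and of finite index in $H$, and it is Zariski dense in $\mathbf Z$. We have $N\subset H_1\cap D$. The group $\mathbf N$ is normalized by $H_1$, and hence by $\mathbf Z$.

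The image of $H_0$ in the linear group $\mathbf Z/\mathbf N$ is abelian. So the image of $H_1$ has an abelian normal subgroup whose quotient is a homomorphic image of $H_1/H_0$. It therefore contains no free group of rank two. By (A2) and Zariski density, the connected group $\mathbf Z/\mathbf N$ is solvable. Its derived group $\mathbf D/\mathbf N$ is thus unipotent. The real points of $\mathbf D/\mathbf N$ form a simply connected group covered by $D/N$, so we may identify the two.

The closed group $M=H_1\cap D$ contains $N$ and $[H_1,H_1]$, and the latter is Zariski dense in $\mathbf D$. By (A3), $D/M$ is compact. Hence $H_2=H_1D$ is a closed group, and $H_2/H_1\cong D/M$ is a compact homogeneous space of the nilpotent group $D/N$. It carries exactly one $D$-invariant probability measure. Since $D$ is normal in $H_2$, this measure is $H_2$-invariant. Thus $\Delta_{H_1}=\Delta_{H_2}|_{H_1}$.

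The connected abelian group $Z/D$ has the form $\R^k\times\mathbb T^l$. Let $p:Z\to\R^k$ be the projection. As $\mathbb T^l$ is compact, $p(H_2)$ is closed in $\R^k$, and so it is cocompact in its linear span $E$. We define
\[
\widetilde H=p^{-1}(E).
\]
This is a closed connected group in which $H_2$ is normal and cocompact. Hence $\widetilde H/H_1$ is compact, and the modular functions agree on $H_1$.

Fix $\xi$. By (A4), the orbit $Z^T\xi$ is locally closed and $Z_\xi$ has finitely many components. So $p(Z_\xi)$ is a linear subspace of $\R^k$, and $Z_\xi\widetilde H=p^{-1}(p(Z_\xi)+E)$ is closed in $Z$. It follows that $\widetilde H^T\xi$ is closed in $Z^T\xi$, and thus locally closed in $\R^d$.

Finally, $\widetilde H_\xi$ is the kernel of the map $Z_\xi\to\R^k/E$. On the identity component of $Z_\xi$ this map has a simply connected image, and hence a connected kernel. So $\widetilde H_\xi$ has finitely many components.
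\end{proof}

\begin{thm}\label{thm:tame}
Suppose that $H/H_0$ contains no free group of rank two, and let $\widetilde H$ be as in Lemma \ref{lem:hull}, with Lie algebra $\widetilde{\mathfrak h}$. The following are equivalent.
\begin{enumerate}
\item[(a)] $H$ is weakly admissible.
\item[(b)] $\widetilde H_\xi$ is compact for almost all $\xi$.
\item[(c)] For almost all $\xi$, every $A\in\widetilde{\mathfrak h}$ with $A^T\xi=0$ is diagonalizable over $\mathbb C$ with purely imaginary eigenvalues.
\item[(d)] $H$ satisfies \eqref{eq:E}.
\end{enumerate}
In particular, $H$ is admissible if and only if $\delta\not\equiv1$ and \eqref{eq:E} holds.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). By Lemma \ref{lem:sub}, first $H_1$ and then $\widetilde H$ is weakly admissible. Now use the last assertion of Theorem \ref{thm:weak}.

(b)$\Leftrightarrow$(c). The condition in (c) says that all one-parameter subgroups of $\widetilde H_\xi$ are relatively compact. By the Cartan--Malcev--Iwasawa theorem, a Lie group with finitely many components has this property exactly if it is compact.

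(b)$\Rightarrow$(d). Let $\widetilde H_\xi$ be compact. Since $\widetilde H^T\xi$ is locally closed, the map $h\mapsto h^T\xi$ from $\widetilde H$ onto this orbit is proper, and a small closed ball around $\xi$ meets the orbit in a compact set. So $\xi$ is not recurrent for $\widetilde H$, and hence not for $H_1$. By Lemma \ref{lem:inherit} it is not recurrent for $H$.

(d)$\Rightarrow$(a) follows from Theorem \ref{thm:weak}, because \eqref{eq:E} implies \eqref{eq:half}. The final statement follows from Theorem \ref{thm:adm}.
\end{proof}

\section{An application: Compactly generated groups in dimension two}\label{sec:two}

We finish by showing that the dimension in Theorem \ref{thm:KV} cannot be lowered. The case $d=1$ is covered by Theorem \ref{thm:tame}. For $d=2$ we use three classical facts on Fuchsian groups \cite{Bea,Ni}. A nonelementary Fuchsian group contains a hyperbolic element. A finitely generated one is either a lattice or acts properly discontinuously on an open conull subset of $\PP^1$. For a lattice the geodesic flow is ergodic, so almost every forward orbit is dense.

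\begin{thm}\label{thm:two}
Every closed, compactly generated, weakly admissible subgroup of $\GL(2,\R)$ satisfies \eqref{eq:E}.
\end{thm}

\begin{proof}
By Theorem \ref{thm:tame} we may assume that $H/H_0$, and hence $H$, contains a free group of rank two. By Lemmas \ref{lem:sub} and \ref{lem:inherit} we may also assume that $\det>0$ on $H$. Let $\Gamma$ be the image of $H^T$ in $\PSL(2,\R)$, and let $N=H^T\cap\SL(2,\R)$. Both groups contain free groups of rank two, and $\Gamma$ acts on $N$ by conjugation. A subgroup of $\PSL(2,\R)$ that preserves a proper nonzero subspace of $\mathfrak{sl}(2,\R)$ is virtually solvable. So the Lie algebras of $N$ and of $\overline\Gamma$ are either $0$ or $\mathfrak{sl}(2,\R)$.

Since almost all stabilizers are compact, $N\neq\SL(2,\R)$. Thus $N$ is discrete, and Lemmas \ref{lem:sub} and \ref{lem:scalars}(a) show that
\begin{equation}\label{eq:Nesc}
\text{for almost all $\xi$, the orbit $N\xi$ has only finitely many points in each ball.}
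\end{equation}
If $\Gamma$ were dense, the connected group $\PSL(2,\R)$ would act on the discrete group $N$ by conjugation, and $N$ would be central. So $\Gamma$ is discrete. It is finitely generated because $H$ is compactly generated.

Suppose that $\Gamma$ is a lattice. Put $a_t=\operatorname{diag}(e^t,e^{-t})$, and choose a hyperbolic element $n=ka_{-s}k^{-1}\in N$ with $s>0$ and $k\in\SL(2,\R)$. For almost every $g\in\SL(2,\R)$ there are $t_j\geq0$ and lifts $\gamma_j\in\SL(2,\R)$ of elements of $\Gamma$ such that $k_j=\gamma_jga_{t_j}\to k$. Fix $m\in\mathbb N$ and write $k_j^{-1}n^mk_je_1=(\alpha_j,\beta_j)^T$. Then $\alpha_j\to e^{-ms}$ and $\beta_j\to0$. The elements $\gamma_j^{-1}n^m\gamma_j$ lie in $N$, and
\[
\gamma_j^{-1}n^m\gamma_j\,ge_1=g\,a_{t_j}\,(k_j^{-1}n^mk_j)\,a_{-t_j}e_1=g\,(\alpha_j,e^{-2t_j}\beta_j)^T\longrightarrow e^{-ms}ge_1 .
\]
So for almost all $\xi=ge_1$, the closure of $N\xi$ contains all the points $e^{-ms}\xi$. This contradicts \eqref{eq:Nesc}.

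Hence $\Gamma$ acts properly discontinuously on an open conull subset of $\PP^1$. Let $[\xi]$ lie in this set, and suppose that $h_j^T\xi\to\xi$. The images of the $h_j^T$ in $\Gamma$ form a finite set. Thus each $h_j$ is a scalar multiple of one of finitely many matrices, and the scalars are bounded away from $0$ and $\infty$. So $(h_j)$ is relatively compact in $H$, and $\xi$ is not recurrent.
\end{proof}

\section{Outlook}

The wavelets of our counterexamples necessarily have poor decay, because an admissible $\psi\in L^1\cap L^2$ forces \eqref{eq:E}. Indeed, $\varphi=|\widehat\psi|^2$ is then continuous. So $S\varphi$ is lower semicontinuous, and hence at most $1$ everywhere. A recurrent point with $\varphi(\xi)>0$ would have $S\varphi(\xi)=\infty$, and almost every orbit meets $\{\varphi>0\}$.

It would be interesting to have a criterion as explicit as \eqref{eq:half} for the existence of integrable or Schwartz admissible wavelets. We also do not know whether there is a finitely generated admissible group in dimension three for which almost every frequency is recurrent. In Theorem \ref{thm:KV}, the frequencies in the open dual cone of $\K$ are not.

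\end{document}
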